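\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist[enumerate,1]{label={(\alph*)}}
\setlist[enumerate,2]{label={(\roman*)}}

\renewcommand{\AA}{\mathbb{A}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\m}{\mathfrak{m}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\chr}{char}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{thmone}{Theorem 1}
\newtheorem*{thmtwo}{Theorem 2}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{definition}[lemma]{Definition}

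\title[Commutative monoids on affine space]{Towers of finite algebras and the classification of commutative monoids on affine space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the commutative algebraic monoids on affine space in terms of finite-dimensional algebras, in every dimension and over any algebraically closed field. Each such monoid is induced from a monoid with zero, and each monoid with zero is built from a finite-dimensional algebra by a canonical sequence of nilpotent extensions. We make the classification explicit in corank two and, in characteristic zero, in corank three. This determines all commutative monoids on $\AA^4$ in characteristic zero. In contrast with lower dimensions, they occur in families of arbitrarily large dimension.
\end{abstract}

\maketitle

\section{Introduction}

The multiplication of an $n$-dimensional commutative algebra is a polynomial map $\AA^n\times\AA^n\to\AA^n$ which is commutative and associative and has an identity. Many polynomial maps with these three properties are not bilinear, among them the addition of vectors and the product $(t,y)(t',y')=(tt',\,t^ay'+t'^ay)$. Can one describe all of them, up to a polynomial change of coordinates?

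Such a map makes $\AA^n$ a commutative algebraic monoid. Its group of units is the product of a torus and a unipotent group, whose dimensions are the \textit{rank} and the \textit{corank} of the monoid. The classification problem was taken up by Arzhantsev, Bragin and Zaitseva \cite{ABZ}, who solved it in characteristic zero for $n\le 3$, and for ranks $0$, $n-1$ and $n$. Later work treats normal affine surfaces \cite{DZ} and normal monoids of corank one \cite{Zaitseva}. As far as we know, the problem has remained open for every $n\geq 4$, already in corank two.

In section 2 we reduce to monoids with a zero. In characteristic zero this amounts to splitting off a vector group.

Section 3 contains the general classification. To a monoid $Y$ with zero on an affine space we attach finite-dimensional algebras $B_{(d)}(Y)$, one for each $d\ge1$, together with multiplicative maps $Y\to B_{(d)}(Y)$. A nilpotent extension $E\to B_{(d)}(Y)$ of algebras then gives a larger monoid $Y\times_{B_{(d)}(Y)}E$. A \textit{tower} (Definition \ref{def:tower}) is a finite-dimensional algebra followed by one such extension for each $d\geq 2$, almost all of them trivial.

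\begin{theorem}\label{thm:towers}
Over an algebraically closed field, the groupoid of commutative monoids with zero on $\AA^n$ is equivalent to the groupoid of towers of dimension $n$.
\end{theorem}

This is a classification in the same sense as the correspondence of Hassett and Tschinkel \cite{HT} between additive structures on projective space and local algebras. It is not a list, and any list for all $n$ would have to include all finite-dimensional commutative algebras. Passing from a translation-invariant space of functions to its dual algebra is the idea of \cite{HT}. We combine it with the subalgebras generated by the weight spaces below a given weight, which Jankowski \cite[\S4.4]{Jankowski} uses for toric supervarieties.

In section 4 we compute the towers of small corank, with $n$ arbitrary. Proposition \ref{prop:corank2} covers corank two in every characteristic. In characteristic zero its two kinds of monoids extend those found on $\AA^3$ in \cite{ABZ}, and they parallel Dzhunusov's two kinds of additive actions on a toric surface \cite{Dzhunusov}. Proposition \ref{prop:corank3} covers corank three in characteristic zero, where the answer consists of finite tables and of orbits in explicit linear representations.

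Section 5 assembles these results in the first open dimension.

\begin{theorem}\label{thm:A4}
In characteristic zero, the commutative monoids on $\AA^4$ are classified up to isomorphism by the list in section \ref{sec:A4}.
\end{theorem}

The monoids of \cite{ABZ} on $\AA^3$ depend only on discrete parameters, and bilinear products first have moduli in dimension seven \cite{Poonen}. We show that the monoids on $\AA^n$ contain the moduli of forms of every degree in $n-2$ variables. Thus moduli begin at $n=4$ in characteristic zero. In positive characteristic they already occur on $\AA^3$.

\section{Commutative monoids}

\subsection{Basics and conventions}
The field $k$ is algebraically closed, of any characteristic unless we say otherwise, and $\NN=\{0,1,2,\dots\}$.

\begin{definition}
A \textit{monoid} is an irreducible affine variety $X$ with a commutative and associative morphism $X\times X\to X$ that has an identity $1$. A \textit{zero} of $X$ is a point $0$ with $0x=0$ for all $x$.
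\end{definition}

We write $A=k[X]$, and $\Delta:A\to A\otimes A$ for the comultiplication. A \textit{character} of $X$ is an element $f\in A$ with $\Delta f=f\otimes f$ and $f(1)=1$.

The units of $X$ form an open subset $G=G(X)$, which is a connected linear algebraic group \cite{Renner}. Since $G$ is commutative, $G=T\times U$ with $T$ a torus and $U$ unipotent. We write $U$ additively. The rank and corank of $X$ are $r=\dim T$ and $s=\dim U$. Let $M$ be the character lattice of $T$, and let $t^m$ be the character of $G$ given by $m\in M$. The weight decomposition of $A$ has the form
$$A=\bigoplus_{m\in M}A_m,\qquad A_m=t^mF_m,$$
where each $F_m=F_m(X)$ is a translation-invariant subspace of $k[U]$. Put $\Gamma=\{m\mid A_m\neq0\}$.

\begin{lemma}\label{lem:weights}
Let $X$ be a monoid.
\begin{enumerate}
\item $\Delta(A_m)\subseteq A_m\otimes A_m$ for all $m$.
\item The characters of $X$ are exactly the $t^m$ with $m\in\Gamma$.
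\item $\Gamma$ is a finitely generated submonoid of $M$, and it generates $M$ as a group.
\end{enumerate}
\end{lemma}

\begin{proof}
\begin{enumerate}
\item If $f$ has weight $m$, then $f(xy)$ has weight $m$ in $x$ and in $y$.
\item A character of $X$ restricts to a character of $G$, so it is some $t^m$. Conversely, if $A_m\neq0$, then it contains a nonzero $U$-fixed vector. The $U$-fixed vectors of $t^mk[U]$ are the multiples of $t^m$.
\item $A$ is a finitely generated domain with the same fraction field as $k[G]$. \qedhere
\end{enumerate}
\end{proof}

We will also use the affine case of the Bia\l ynicki-Birula decomposition.

\begin{lemma}\label{lem:BB}
Let $R=R_0\oplus R_+$ be the coordinate ring of a smooth irreducible affine variety, graded by $\NN$. Then $R_+/R_+^2$ is a projective $R_0$-module, and any graded $R_0$-linear lift of it to $R_+$ gives an isomorphism $\Sym_{R_0}(R_+/R_+^2)\to R$.
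\end{lemma}

\begin{proof}
The fixed scheme $\Spec R/R_+$ of the $\Gm$-action is smooth \cite{Iversen}, so its conormal module is projective of rank equal to its codimension. The map is surjective by induction on the degree, and its source and target are domains of the same dimension.
\end{proof}

\subsection{Reduction to monoids with zero}

\begin{proposition}\label{prop:reduction}
\leavevmode
\begin{enumerate}
\item A smooth monoid with zero has $A_0=k$ and is an affine space.
\item Up to isomorphism, the monoids on affine spaces correspond bijectively to pairs $(X^0,G)$. Here $X^0$ is a smooth monoid with zero, and $G$ is a connected commutative linear algebraic group containing $G(X^0)$ as a closed subgroup with unipotent quotient. The monoid of the pair is $(G\times X^0)/G(X^0)$, for the antidiagonal action.
\item If $\chr k=0$, then every monoid on an affine space is $X^0\times\Ga^h$, with $h$ and the isomorphism class of $X^0$ uniquely determined.
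\end{enumerate}
\end{proposition}

\begin{proof}
Let $X$ be a smooth monoid which is an affine space or has a zero. No nontrivial character of $X$ is invertible: in the first case it would be constant, and in the second case it vanishes at $0$. Hence $\Gamma\cap-\Gamma=0$, and some homomorphism $M\to\ZZ$ is positive on $\Gamma\setminus 0$. This grades $A$ by $\NN$, with degree zero part $A_0$.

By Lemmas \ref{lem:weights} and \ref{lem:BB}, $H=\Spec A_0$ is a monoid, and $\pi:X\to H$ is a smooth surjective homomorphism whose fibers are affine spaces. Since $\pi(T)=1$, the orbit $\pi(U)$ is dense in $H$. Orbits of unipotent groups on affine varieties are closed, so $H=\pi(U)$ is a unipotent group. If $X$ has a zero, then so does the group $H$, which must be trivial. This proves (a).

Now let $X$ be an affine space and put $X^0=\pi^{-1}(1)$. This is a submonoid containing $T$, and it is an affine space. Its coordinate ring has degree zero part $k$, so it has a unique $T$-fixed point $o$. For $x\in X^0$ the point $xo$ is again fixed, so $o$ is a zero. The kernel of the smooth homomorphism $G\to H$ is $G\cap X^0=G(X^0)$. The multiplication $G\times X^0\to X$ is the base change of $G\to H$ along $\pi$, so $X=(G\times X^0)/G(X^0)$.

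Conversely, take a pair $(X^0,G)$ and put $H=G/G(X^0)$. Then $H$ is an affine space, and $G(X^0)$ is an iterated extension of copies of $\Ga$ and $\Gm$. Hence the torsor $G\to H$ is trivial, and the monoid of the pair is the affine space $H\times X^0$ as a variety. Its unit group is $G$ and its $T$-invariant functions are $k[H]$. The previous paragraph therefore recovers the pair, which proves (b).

In characteristic zero, commutative unipotent groups are vector groups. Then $G\cong G(X^0)\times\Ga^h$, and (c) follows.
\end{proof}

\subsection{The type of a monoid}

\begin{proposition}\label{prop:type}
Let $X$ be a smooth monoid with zero. Then $\Gamma$ is generated by a basis $e_1,\dots,e_r$ of $M$. With $t_i=t^{e_i}$, the ring $A$ is a polynomial ring
$$A=k[t_1,\dots,t_r,y_1,\dots,y_s]$$
in which each $y_j$ is a weight vector of nonzero weight $m_j$. The multiset $\{m_1,\dots,m_s\}$ does not depend on the choice of the $y_j$.
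\end{proposition}

\begin{proof}
Let $e_1,\dots,e_q$ be the nonzero elements of $\Gamma$ that are not sums of two nonzero elements. They generate $\Gamma$, and hence $M$. Put $A_+=\bigoplus_{m\ne0}A_m$. The ideal $A_+^2$ has no component of weight $e_i$, so the characters $t^{e_i}$ extend to a basis of $A_+/A_+^2$ consisting of weight vectors. By Lemma \ref{lem:BB}, homogeneous lifts of this basis freely generate $A$. In particular the $t^{e_i}$ are algebraically independent, so the $e_i$ are linearly independent and $q=r$. The $m_j$ are the remaining weights of $A_+/A_+^2$.
\end{proof}

\begin{definition}
The multiset $\{m_1,\dots,m_s\}$ is the \textit{type} of $X$. A \textit{marking} of $X$ is an ordering of the $e_i$, and $\Aut_T(X)$ is the group of automorphisms of $X$ that preserve a marking.
\end{definition}

A marking identifies $\Gamma$ with $\NN^r$. We order $\NN^r$ componentwise, and write $|m|$ for the sum of the entries of $m$. A \textit{marked monoid} is a smooth monoid with zero together with a marking. The isomorphism classes of smooth monoids with zero of rank $r$ are the orbits of the symmetric group $S_r$ on the marked classes.

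\section{Towers}

\subsection{Weight algebras}
A \textit{finite algebra} is a finite-dimensional commutative associative $k$-algebra with identity. Under multiplication it is a smooth monoid with zero. A \textit{thickening} of a finite algebra $B$ is a surjection $E\to B$ of finite algebras with nilpotent kernel.

Let $X$ be a marked monoid. Each $A_m$ is a finite-dimensional coalgebra by Lemma \ref{lem:weights}(a) and Proposition \ref{prop:type}.

\begin{definition}
The \textit{weight algebra} of $X$ at $m\in\NN^r$ is the finite algebra $B_m(X)=A_m^*$. For a finite set $\Omega\subset\NN^r$ we put $B_\Omega(X)=\prod_{m\in\Omega}B_m(X)$. When $\Omega=\{m\mid |m|=d\}$, we write $B_{(d)}(X)$.
\end{definition}

The algebra $B_{(d)}(X)$ does not depend on the marking. Evaluation of functions is a homomorphism of monoids $\ev:X\to B_m(X)$ whose image spans $B_m(X)$, and $\ev(g)=t^m(g)\cdot 1$ for $g\in T$. The algebra homomorphisms $B_m(X)\to k$ are the characters lying in $A_m$. There is exactly one of these, so $B_m(X)$ is local.

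\begin{example}\label{ex:corank1}
For $0\ne a\in\NN^r$, let $X(a)$ be $\AA^r\times\AA^1$ with the product
$$(t,y)(t',y')=(tt',\ t^ay'+t'^ay).$$
Here $U=\Ga$, with coordinate $\xi=y/t^a$. The space $F_c$ has basis $1,\xi,\dots,\xi^d$, where $d$ is the largest integer with $da\le c$. In characteristic zero, $B_c(X(a))=k[\varepsilon]/(\varepsilon^{d+1})$ and $\ev=t^c\exp(\xi\varepsilon)$.

A marked automorphism preserves $F_a=\langle1,\xi\rangle$ and the identity element. Hence, in any characteristic, $\Aut_T(X(a))$ consists of the scalings of $\xi$.
\end{example}

\subsection{Adding and removing generators}
In the next two lemmas, $\Omega$ is a finite set of pairwise incomparable nonzero elements of $\NN^r$.

\begin{lemma}\label{lem:add}
Let $Y$ be a marked monoid of rank $r$, and let $E\to B=B_\Omega(Y)$ be a thickening with kernel $W$. Then $X=Y\times_BE$ is a marked monoid of rank $r$. The ring $k[X]$ is a polynomial ring over $k[Y]$ in $\dim W$ variables with weights in $\Omega$, and the projection $X\to E$ identifies $E$ with $B_\Omega(X)$.
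\end{lemma}

\begin{proof}
Idempotents lift along a thickening, so $E=\prod_{m\in\Omega}E_m$ with $E_m$ a thickening of $B_m(Y)$. Choose a complement $Z_m$ to $k[Y]_m$ in $E_m^*$. Then
$$k[X]=k[Y]\otimes_{\Sym B^*}\Sym E^*=k[Y]\otimes\Sym\Big(\bigoplus_{m\in\Omega} Z_m\Big).$$
Thus the submonoid $X$ of $Y\times E$ is an affine space, and $(0,0)$ is a zero of it.

The kernel of $G(X)\to G(Y)$ is the unipotent group $1+W$. The map $g\mapsto(g,(t^m(g)\cdot1)_{m})$ lifts the maximal torus of $G(Y)$ to $G(X)$, so its image is the maximal torus of $G(X)$. For this torus the weights on $k[Y]$ are unchanged, and $Z_m$ has weight $m$. Since the elements of $\Omega$ are nonzero and incomparable, $k[X]_m=k[Y]_m\oplus Z_m=E_m^*$ for $m\in\Omega$.
\end{proof}

\begin{lemma}\label{lem:remove}
Let $X$ be a marked monoid of type $\{m_j\}$, and suppose that no element of $\Omega$ is strictly smaller than any $m_j$. Let $A'\subseteq A$ be the subalgebra generated by the $t_i$ and by the spaces $A_{m_j}$ with $m_j\notin\Omega$. Then:
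\begin{enumerate}
\item $Y=\Spec A'$ is a marked monoid of type $\{m_j\mid m_j\notin\Omega\}$.
\item $B_\Omega(X)\to B_\Omega(Y)$ is a thickening.
\item The natural map $X\to Y\times_{B_\Omega(Y)}B_\Omega(X)$ is an isomorphism.
\end{enumerate}
\end{lemma}

\begin{proof}
\begin{enumerate}
\item $A'$ is generated by subcoalgebras, so it is a subbialgebra. A monomial of weight $m_j\notin\Omega$ cannot contain a variable $y_l$ with $m_l\in\Omega$. Hence $A'$ is the polynomial ring in the $t_i$ and the $y_j$ with $m_j\notin\Omega$. So $Y$ is a smooth quotient of $X$, and it has a zero. Since $X$ and $Y$ have the same characters, $X\to Y$ identifies their maximal tori.
\item For $m\in\Omega$, the algebra $B_m(Y)$ is a quotient of the local algebra $B_m(X)$. It is nonzero because $t^m\in A'$.
\item For $m\in\Omega$, the $y_j$ of weight $m$ span a complement to $A'_m$ in $A_m$. The description of the fiber product in Lemma \ref{lem:add} shows that its coordinate ring is $A$. \qedhere
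\end{enumerate}
\end{proof}

Taking $\Omega$ to be a single weight gives the statement we use for computations.

\begin{proposition}\label{prop:step}
Fix a type with a maximal element $c$ of multiplicity $w$. The isomorphism classes of marked monoids of this type correspond bijectively to pairs consisting of
\begin{enumerate}
\item the class of a marked monoid $Y$ whose type is obtained by deleting all copies of $c$, and
\item an $\Aut_T(Y)$-orbit of isomorphism classes of thickenings of $B_c(Y)$ with $w$-dimensional kernel.
\end{enumerate}
\end{proposition}

\begin{proof}
For $\Omega=\{c\}$, the constructions of Lemmas \ref{lem:add} and \ref{lem:remove} are inverse to one another. Both are functorial for marked isomorphisms.
\end{proof}

\subsection{The classification}

\begin{definition}\label{def:tower}
A \textit{tower} consists of a finite algebra $E_1$ and, for each $d\ge2$, a thickening $E_d\to B_{(d)}(X_{d-1})$, where
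$$X_1=E_1,\qquad X_d=X_{d-1}\times_{B_{(d)}(X_{d-1})}E_d.$$
We require the kernel $W_d$ of this thickening to vanish for large $d$. The \textit{dimension} of the tower is $\dim E_1+\sum_d\dim W_d$.

An \textit{isomorphism of towers} is a sequence of algebra isomorphisms $\phi_d:E_d\to E'_d$ such that, for $d\geq 2$, the map $\phi_d$ lifts the isomorphism $B_{(d)}(X_{d-1})\to B_{(d)}(X'_{d-1})$ induced by $\phi_1,\dots,\phi_{d-1}$.
\end{definition}

Each $X_d$ is a smooth monoid with zero by Lemma \ref{lem:add}, so the definition makes sense. The thickening at each stage is arbitrary, and no further compatibility is imposed. The $X_d$ stabilize, and we call their stable value the \textit{monoid of the tower}.

\begin{thmone}
Taking the monoid of a tower is an equivalence from the groupoid of towers of dimension $n$ to the groupoid of monoids with zero on $\AA^n$.
\end{thmone}

\begin{proof}
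Let $X$ be a smooth monoid with zero. For $d\geq1$ put $E_d=B_{(d)}(X)$, and let $X_d$ be the spectrum of the subalgebra generated by the $A_m$ with $|m|\le d$. By Proposition \ref{prop:type}, this subalgebra is the polynomial ring in the $t_i$ and the $y_j$ with $|m_j|\le d$. In particular $X_d=X$ for large $d$.

Apply Lemma \ref{lem:remove} to $X_d$ with $\Omega=\{m\mid |m|=d\}$, by descending induction on $d\geq2$. It shows that $X_{d-1}$ is a smooth monoid with zero, that $E_d=B_{(d)}(X_d)$ is a thickening of $B_{(d)}(X_{d-1})$, and that $X_d$ is the required fiber product. Finally $k[X_1]=\Sym E_1^*$, so $\ev:X_1\to E_1$ is an isomorphism. We have found a tower with monoid $X$. An isomorphism of monoids permutes the $e_i$ and so preserves $|m|$. Hence this tower is functorial in $X$.

Conversely, start with a tower, and let $X$ be its monoid. The maximal torus of $G(E_1)$ consists of the invertible linear combinations of the primitive idempotents. The linear functions on the $i$th local factor of $E_1$ therefore have weight $e_i$, and $B_{(1)}(X_1)=E_1$. By Lemma \ref{lem:add}, the $d$th stage adds $\dim W_d$ variables with weights $m$ satisfying $|m|=d$, and $B_{(d)}(X_d)=E_d$. Later stages do not change these weight spaces. Thus $\dim X$ is the dimension of the tower, and the tower of $X$ is naturally isomorphic to the given one.
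\end{proof}

In particular, the rank of $X$ is the number of local factors of $E_1$. The product of $X$ is bilinear in some system of coordinates if and only if all the $W_d$ vanish.

\subsection{Thickenings with one-dimensional kernel}
We next translate the usual cocycle description of square-zero extensions into functions on $U$. A \textit{symmetric cocycle} on $U$ is a regular function $\varphi$ on $U\times U$ with
$$\varphi(u,v)=\varphi(v,u),\quad \varphi(0,v)=0,\quad \varphi(u,v)+\varphi(u+v,w)=\varphi(v,w)+\varphi(u,v+w).$$
If $f\in k[U]$ and $f(0)=0$, then $\delta f(u,v)=f(u+v)-f(u)-f(v)$ is one.

\begin{definition}
Let $Y$ be a marked monoid, let $0\ne c\in\NN^r$, and put $F=F_c(Y)$. We define
$$\Ext(Y,c)=\{\text{symmetric cocycles in }F\otimes F\}\,/\,\{\delta f\mid f\in F,\ f(0)=0\}.$$
\end{definition}

\begin{lemma}\label{lem:ext}
With this notation:
\begin{enumerate}
\item The isomorphism classes of thickenings of $B_c(Y)$ with one-dimensional kernel are the orbits of $k^\times$ on $\Ext(Y,c)$. The monoid given by $\varphi$ is $Y\times\AA^1$, and its last coordinate $z$ satisfies
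$$\Delta z=t^c\otimes z+z\otimes t^c+(t^c\otimes t^c)\varphi.$$
\item Suppose $\chr k=0$. Let $F^+$ be the space of polynomials on the vector group $U$ whose first partial derivatives all lie in $F$. Then $P\mapsto\delta(P-P(0))$ gives an isomorphism
$$F^+/(F+U^*)\cong\Ext(Y,c).$$
\end{enumerate}
\end{lemma}

\begin{proof}
\begin{enumerate}
\item Put $B=B_c(Y)$, and let $\chi:B\to k$ be its residue map. A thickening $E$ is local, so its maximal ideal kills a one-dimensional kernel. Choose a basis of the kernel and a linear section of $E\to B$ that preserves $1$. Then $E=B\oplus k$, with
$$(b,z)(b',z')=(bb',\ \chi(b)z'+\chi(b')z+\varphi(b,b'))$$
for some $\varphi\in B^*\otimes B^*=F\otimes F$. The set $\ev(U)$ spans $B$, and $\chi=1$ on it. So this product is commutative and associative with identity $(1,0)$ exactly when $\varphi$ is a symmetric cocycle. Changing the section adds some $\delta f$ to $\varphi$, and changing the basis rescales $\varphi$.

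\item A commutative extension of vector groups splits in characteristic zero. Hence every symmetric cocycle is $\delta P$ for a polynomial $P$ with $P(0)=0$, and $P$ is unique up to $U^*$. It remains to see that $\delta P\in F\otimes F$ if and only if $P\in F^+$.

If $\delta P\in F\otimes F$, differentiating in the second variable at $0$ gives $P\in F^+$, because $1\in F$. Conversely, let $P\in F^+$. The space $F$ is translation-invariant, so it is stable under differentiation. Taylor's formula then gives $\delta P\in F\otimes k[U]$, and by symmetry $\delta P\in F\otimes F$. \qedhere
\end{enumerate}
\end{proof}

\begin{corollary}\label{cor:normalform}
Suppose $\chr k=0$. Take nonzero $m_1,\dots,m_s\in\NN^r$ and polynomials $P_j\in k[\xi_1,\dots,\xi_{j-1}]$ without constant term. Put $y_j=t^{m_j}(\xi_j+P_j)$, and assume that
$$t^{m_j}\,\partial P_j/\partial\xi_i\in k[t_1,\dots,t_r,y_1,\dots,y_{j-1}]\qquad\text{for all }i<j.$$
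Then the subalgebra $k[t_1,\dots,t_r,y_1,\dots,y_s]$ of $k[\Gm^r\times\Ga^s]$ is the coordinate ring of a marked monoid of type $\{m_j\}$. Every marked monoid arises in this way.
\end{corollary}

\begin{proof}
If $\varphi=\delta P$ in Lemma \ref{lem:ext}(a), then $z/t^c-P$ is an additive coordinate on the new group of units. The first claim follows by induction on $s$.

For the second, use Proposition \ref{prop:step} to write $X=Y\times_BE$. Let $E'$ be the quotient of $E$ by a one-dimensional ideal contained in the kernel of $E\to B$, and put $Y'=Y\times_BE'$. Then $X=Y'\times_{E'}E$, and $E'=B_c(Y')$ by Lemma \ref{lem:add}. Apply the induction hypothesis to $Y'$, and then Lemma \ref{lem:ext}.
\end{proof}

Since $P_1=0$, we call $(P_2,\dots,P_s)$ a \textit{normal form} of the monoid.

\section{Monoids of small corank}

\subsection{Corank at most two}
The only marked monoid of corank zero is $\AA^r$ with componentwise multiplication. All its weight algebras are $k$. By Proposition \ref{prop:step}, the marked monoids of type $\{c,\dots,c\}$ and corank $s$ therefore correspond to the local algebras of dimension $s+1$. In particular, $X(a)$ is the only marked monoid of type $\{a\}$.

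For corank two we need Lazard's polynomials. For $N\ge2$, let $\nu_N=\ell$ if $N$ is a power of a prime $\ell$, and let $\nu_N=1$ otherwise. Put
$$C_N(u,v)=\big((u+v)^N-u^N-v^N\big)/\nu_N\in\ZZ[u,v].$$
By \cite[Lemme 3]{Lazard}, the symmetric cocycles on $\Ga$ that are homogeneous of degree $N$ are the scalar multiples of $C_N$, and $C_N$ is nonzero in $k[u,v]$.

Define a finite set $I(d)$ for each $d\geq 0$ as follows. In characteristic zero, $I(0)=\varnothing$ and $I(d)=\{d+1\}$ for $d\geq1$. In characteristic $p$, let $q(N)=N/p$ if $N$ is a power of $p$, and otherwise let $q(N)$ be the largest power of $p$ dividing $N$. Then
$$I(d)=\{N\ge2\mid N-q(N)\le d,\ \text{and either $N>d$ or $N$ is a power of $p$}\}.$$

\begin{proposition}\label{prop:corank2}
Let $a,b\in\NN^r$ be nonzero, with $b$ not strictly smaller than $a$. Let $d$ be the largest integer with $da\le b$. The marked monoids of type $\{a,b\}$ are given on $\AA^r\times\AA^2$ by
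$$(t,y,z)(t',y',z')=\Big(tt',\ t^ay'+t'^ay,\ t^bz'+t'^bz+(tt')^b\sum_{N\in I(d)}\lambda_NC_N\Big(\frac{y}{t^a},\frac{y'}{t'^a}\Big)\Big)$$
with $\lambda_N\in k$. Two vectors $\lambda$ and $\lambda'$ give isomorphic marked monoids if and only if there are $\alpha,\beta\in k^\times$ with $\lambda'_N=\beta\alpha^N\lambda_N$ for all $N$.
\end{proposition}

\begin{proof}
Suppose $a\ne b$, so that $b$ is maximal of multiplicity one. By Proposition \ref{prop:step}, Lemma \ref{lem:ext}(a) and Example \ref{ex:corank1}, it suffices to show that the $C_N$ with $N\in I(d)$ form a basis of $\Ext(X(a),b)$.

The space $F=\langle1,\xi,\dots,\xi^d\rangle$ is graded, so we may treat each degree $N$ separately. There are no nonzero symmetric cocycles of degree less than two. The cocycle $C_N$ lies in $F\otimes F$ exactly when its degree in $u$ is at most $d$. In characteristic zero this degree is $N-1$.

In characteristic $p$ it is $N-q(N)$. For $N=p^j$, this holds because the $p$-adic valuation of $\binom{N}{i}$ is $j-v_p(i)$ when $0<i<N$. For other $N$ it follows from $(u+v)^N=(u^q+v^q)^{N/q}$, where $q=q(N)$.

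Finally, the coboundaries are spanned by $\delta(\xi^N)=\nu_NC_N$ for $2\le N\le d$. Such a coboundary vanishes exactly when $N$ is a power of the characteristic. This gives the stated basis.

If $a=b$, then $d=1$ and $I(1)=\{2\}$. The weight algebra $B_a$ is $k[\varepsilon]/(\varepsilon^3)$ for $\lambda_2\ne0$, and its maximal ideal has square zero for $\lambda_2=0$. These are the two local algebras of dimension three.
\end{proof}

\begin{example}
In characteristic two, $I(2)=\{2,3,4\}$. The monoids of rank one and type $\{1,2\}$ on $\AA^3$ thus have the continuous invariant $\lambda_2\lambda_4/\lambda_3^2$. In any characteristic $p$, the set $I(d)$ contains $p,p^2,\dots$ up to $d$, so $\AA^3$ carries families of arbitrarily large dimension.
\end{example}

For the rest of the paper we assume that $\chr k=0$. There are then at most two marked monoids of type $\{a,b\}$. Both have coordinate ring $k[t_1,\dots,t_r,\,t^a\xi_1,\,t^b\eta]$:
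\begin{itemize}
\item the \textit{split} monoid $X(a,b)$ has $\eta=\xi_2$;
\item the \textit{twisted} monoid $X'(a,b)$, which exists when $a\le b$, has $\eta=\xi_2+\xi_1^e$ with $e=d+1$.
\end{itemize}

\begin{lemma}\label{lem:aut}
We have $\Aut_T(X(a,a))=GL_2$. For the other marked monoids $Y$ of corank two, $\Aut_T(Y)$ consists of the substitutions
$$\xi_1\mapsto\alpha\xi_1,\qquad\xi_2\mapsto\beta\xi_2+\gamma\xi_1\qquad(\alpha\beta\neq0),$$
subject to $\gamma=0$ if $a$ and $b$ are incomparable, and to $\beta=\alpha^e$ if $Y$ is twisted.
\end{lemma}

\begin{proof}
A marked automorphism is a linear automorphism of $U$ that preserves $F_a$ and $F_b$. If $a$ and $b$ are incomparable, these spaces are $\langle1,\xi_1\rangle$ and $\langle1,\xi_2\rangle$. If $a<b$, they are $\langle1,\xi_1\rangle$ and $\langle1,\xi_1,\dots,\xi_1^d,\eta\rangle$. If $a=b$, both equal $\langle1,\xi_1,\eta\rangle$. Except for $X(a,a)$, the linear forms in $F_a$ are the multiples of $\xi_1$, so the substitution is triangular. The remaining conditions say that the image of $\eta$ lies in $F_b$.
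\end{proof}

\subsection{Corank three}
Let $Y$ be $X(a,b)$ or $X'(a,b)$, and let $0\neq c\in\NN^r$. The space $F=F_c(Y)$ has as a basis the monomials $\xi_1^i\eta^j$ with $(i,j)$ in the staircase
$$S=\{(i,j)\in\NN^2\mid ia+jb\le c\}.$$
For twisted $Y$, a basis of $\Ext(Y,c)$ can be read from the following graph.

\begin{definition}\label{def:strings}
Let $Y=X'(a,b)$. Form a graph on $\NN^2\setminus S$ by joining $(i,j)$ to $(i-e,j+1)$ whenever $i\ge e$ and $(i-1,j)\notin S$. Its connected components are called \textit{strings}. A vertex $(i,j)$ is \textit{bad} if either
$$j\ge1\ \text{ and }\ (i,j-1)\notin S,\qquad\text{or}\qquad 0<i<e\ \text{ and }\ (i-1,j)\notin S.$$
A string is \textit{good} if it has no bad vertex. For a good string $\sigma$, let $P_\sigma=\sum_{(i,j)\in\sigma}p_{i,j}\xi_1^i\eta^j$ be a nonzero polynomial that satisfies
\begin{equation}\label{eq:edge}
i\,p_{i,j}+e(j+1)\,p_{i-e,j+1}=0
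\end{equation}
along every edge of $\sigma$.
\end{definition}

Both ends of an edge do lie outside $S$. Indeed, since $(e-1)a\le b$, either end being in $S$ would force $(i-1,j)\in S$. Each string is a finite path, because $i+ej$ is constant on it. Hence $P_\sigma$ exists and is unique up to a scalar.

\begin{lemma}\label{lem:ext3}
\leavevmode
\begin{enumerate}
\item $\Ext(X(a,b),c)$ has as a basis the monomials $\xi_1^i\xi_2^j$, where $(i,j)$ runs over the minimal elements of $\NN^2\setminus S$ with $i+j\ge2$.
\item For $Y=X'(a,b)$, the polynomials $P_\sigma$ of the good strings form a basis of $F^+/F$. The space $\Ext(Y,c)$ is the quotient of $F^+/F$ by the classes of $\xi_1$ and $\eta-\xi_1^e$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use Lemma \ref{lem:ext}(b). Every class in $k[U]/F$ has a unique representative $P=\sum p_{i,j}\xi_1^i\eta^j$ supported outside $S$.
\begin{enumerate}
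\item Each partial derivative sends distinct monomials to multiples of distinct monomials, or to zero. So $P\in F^+$ exactly when its support consists of minimal elements of $\NN^2\setminus S$. Those with $i+j=1$ give linear forms.
\item Here
$$\frac{\partial(\xi_1^i\eta^j)}{\partial\xi_2}=j\xi_1^i\eta^{j-1},\qquad
\frac{\partial(\xi_1^i\eta^j)}{\partial\xi_1}=i\xi_1^{i-1}\eta^j+ej\,\xi_1^{i+e-1}\eta^{j-1}.$$
The condition $\partial P/\partial\xi_2\in F$ says that $p_{i,j}=0$ at the bad vertices of the first kind. The condition $\partial P/\partial\xi_1\in F$ has one equation for each $(i-1,j)\in\NN^2\setminus S$. This equation is \eqref{eq:edge} if $i\ge e$, and it is $p_{i,j}=0$ if $i<e$. Both coefficients in \eqref{eq:edge} are nonzero, so the solutions are the linear combinations of the $P_\sigma$. Finally, $U^*$ is spanned by $\xi_1$ and $\xi_2=\eta-\xi_1^e$. \qedhere
\end{enumerate}
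\end{proof}

\begin{proposition}\label{prop:corank3}
Every type of corank three falls under exactly one of the following cases, and its marked monoids are classified as stated.
\begin{enumerate}
\item The type is $\{a,b,c\}$, where $c$ is maximal and has multiplicity one. The monoids correspond to pairs consisting of a monoid $Y$ of type $\{a,b\}$, split or twisted, and an orbit of $\Aut_T(Y)\times k^\times$ on $\Ext(Y,c)$. The group and the space are given by Lemmas \ref{lem:aut} and \ref{lem:ext3}.
\item The type is $\{c,c,c\}$. There are four monoids, with normal forms
$$(0,0),\qquad(0,\xi_1^2),\qquad(0,\xi_1\xi_2),\qquad(\xi_1^2,\ \xi_1\xi_2+\xi_1^3/3).$$
\item The type is $\{a,c,c\}$ with $a<c$. Let $e\geq2$ be the least integer with $ea\not\le c$. If $e\ge3$, there are seven monoids, with normal forms
\begin{gather*}
(0,0),\qquad(0,\xi_1^e),\qquad(0,\xi_2^2),\qquad(0,\xi_1^e+\xi_2^2),\\
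\big(\xi_1^e,\ \xi_1\xi_2+\xi_1^{e+1}/(e+1)\big),\qquad(0,\xi_1\xi_2),\qquad(0,\xi_1^e+\xi_1\xi_2).
\end{gather*}
If $e=2$, the last two are isomorphic and there are six.
\end{enumerate}
\end{proposition}

\begin{proof}
If no maximal element has multiplicity one, then the type is as in (b) or (c). Part (a) is Proposition \ref{prop:step} combined with Lemma \ref{lem:ext}(a).

For (b) we list the local algebras $(E,\m)$ of dimension four. If $\dim\m/\m^2=3$, then $\m^2=0$. If $\dim\m/\m^2=2$, then $\m^3=0$, and $E$ is determined by a nonzero binary quadratic form, of rank one or two. If $\dim\m/\m^2=1$, then $E=k[\varepsilon]/(\varepsilon^4)$. The normal forms are the coordinates of $\exp:\m\to1+\m$, after rescaling.

Part (c) is proved in Appendix \ref{app}.
\end{proof}

\begin{example}\label{ex:equal}
Let $Y=X'(a,a)$ and $a<c$. Then $e=2$ and $S=\{i+j\le D\}$ for some $D\geq1$. A vertex with $j\ge1$ is bad unless $i+j=D+1$. If $i+j=D+1$ and $j\ge2$, then $(i,j)$ is joined to the bad vertex $(i+2,j-1)$. Likewise $(i,0)$ is joined to a bad vertex when $i\ge D+3$. This leaves two good strings, with polynomials
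$$Q_1=\xi_1^{D+1},\qquad Q_2=2\xi_1^{D+2}-(D+2)\xi_1^D\eta.$$

The substitutions of Lemma \ref{lem:aut} rescale $Q_1$ and send $Q_2$ to $\alpha^{D+2}Q_2-(D+2)\alpha^D\gamma Q_1$. For $D\ge2$ there are therefore three orbits, those of $0$, $Q_1$ and $Q_2$. For $D=1$ the class of $Q_1=\eta-\xi_2$ vanishes, and there are two.
\end{example}

\section{Affine four-space and moduli}

\subsection{The monoids on $\AA^4$}\label{sec:A4}

\begin{thmtwo}
Up to isomorphism, the monoids on $\AA^4$ are the products $X^0\times\Ga^{4-r-s}$, where $X^0$ is one of the following monoids of rank $r$ and corank $s$. There are no isomorphisms among them other than those indicated.
\begin{enumerate}
\item $s=0$ and $0\le r\le4$: the monoid $\AA^r$.
\item $s=1$ and $1\le r\le3$: the monoids $X(a)$, up to permuting the entries of $a$.
\item $s=2$ and $1\le r\le2$: the monoids $X(a,b)$ for unordered pairs $\{a,b\}$, and $X'(a,b)$ for $a\le b$, up to simultaneously permuting the entries of $a$ and $b$.
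\item $s=3$ and $r=1$: for each triple of integers $1\le a\le b\le c$, the following monoids of type $\{a,b,c\}$.
\begin{enumerate}
\item If $a=b=c$, the four monoids of Proposition \ref{prop:corank3}(b).
\item If $a<b=c$, the monoids of Proposition \ref{prop:corank3}(c). There are six for $c<2a$ and seven for $c\ge2a$.
\item If $a=b<c$, put $D=\lfloor c/a\rfloor$. The normal forms are $(0,f)$, with $f$ a possibly zero binary form of degree $D+1$ taken up to $GL_2$, together with $(\xi_1^2,0)$, $(\xi_1^2,Q_2)$ and, if $D\ge2$, $(\xi_1^2,Q_1)$.
\item If $a<b<c$, put $J=\lfloor c/b\rfloor$ and $e=\lfloor b/a\rfloor+1$. The normal forms are $(0,P)$, with $P$ in the span of
$$\xi_1^{\lfloor(c-jb)/a\rfloor+1}\xi_2^j\quad(0\le j\le J)\qquad\text{and}\qquad\xi_2^{J+1},$$
together with $(\xi_1^e,P)$, with $P$ in the span of the $P_\sigma$ for the good strings $\sigma\neq\{(e,0)\}$. These spans represent $\Ext(Y,c)$ for $Y=X(a,b)$ and $Y=X'(a,b)$ respectively. The class of $P$ is taken up to nonzero scalars and the substitutions of Lemma \ref{lem:aut}.
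\end{enumerate}
\end{enumerate}
\end{thmtwo}

\begin{proof}
By Proposition \ref{prop:reduction}(c), we must classify the smooth monoids with zero of dimension at most four. Weights in a type are nonzero, so $r=0$ forces $s=0$. Section 4.1 gives (a), (b) and (c). In rank one the marking is unique, so (d) is a case of Proposition \ref{prop:corank3}, and it remains to identify the spaces in (iii) and (iv).

Suppose $b<c$. Since $a\le b$, the rows of $S$ have strictly decreasing lengths. The minimal elements of $\NN^2\setminus S$ are therefore the exponents displayed in (iv). None of them is linear, because $(1,0)$ and $(0,1)$ lie in $S$. For $a=b$ they are all the exponents of degree $D+1$. This settles the split cases.

The twisted case of (iii) is Example \ref{ex:equal}. In the twisted case of (iv) we have $\xi_1,\eta\in F$, so we only divide $F^+/F$ by the class of $\xi_1^e$. This class is zero if $(e,0)\in S$. Otherwise it is $P_\sigma$ for the string $\sigma=\{(e,0)\}$.
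\end{proof}

\subsection{Monoids from hypersurfaces}
The binary forms in Theorem \ref{thm:A4} are the first case of a construction that works in every dimension.

\begin{proposition}\label{prop:forms}
Let $V$ be a vector space of dimension $n-2\geq1$, and let $f$ be a form of degree $d\ge3$ on $V$. Then
\begin{multline*}
(t,y,z)(t',y',z')\\
=\Big(tt',\ ty'+t'y,\ t^{d-1}z'+t'^{d-1}z+\frac{f(ty'+t'y)-f(ty')-f(t'y)}{tt'}\Big)
\end{multline*}
defines a monoid $X_f$ on $\AA^1\times V\times\AA^1=\AA^n$. Two forms of degree $d$ give isomorphic monoids if and only if they are equivalent under $GL(V)$.
\end{proposition}

\begin{proof}
Let $Y$ be the finite algebra $k\oplus V$ with $V^2=0$. It has rank one, $U=V$ and $\Aut_T(Y)=GL(V)$. The space $F_{d-1}(Y)$ consists of the polynomials of degree at most $d-1$. By Lemma \ref{lem:ext}(b), $\Ext(Y,d-1)$ is the space of forms of degree $d$, and Lemma \ref{lem:ext}(a) gives the displayed product.

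All weights in the type of $Y$ equal $1$, and $d-1\ge2$, so Proposition \ref{prop:step} applies. Rescaling $f$ has the same effect as a scalar matrix in $GL(V)$.
\end{proof}

For example, distinct hyperelliptic curves of any genus give non-isomorphic monoids on $\AA^4$, through their branch divisors. Projectively inequivalent plane curves of degree at least three give non-isomorphic monoids on $\AA^5$.

\appendix
\section{Proof of Proposition \ref{prop:corank3}(c)}\label{app}

By Proposition \ref{prop:step} and Example \ref{ex:corank1}, we must classify the thickenings $E$ of $k[\varepsilon]/(\varepsilon^e)$ with two-dimensional kernel $W$, up to rescaling $\varepsilon$.

Let $\m$ be the maximal ideal of $E$, and let $x\in\m$ be a lift of $\varepsilon$. Choose a basis $u,v$ of $W$ with $\m v=0$ and $\m u\subseteq kv$. Then $1,x,\dots,x^{e-1},u,v$ is a basis of $E$, and the product is determined by $x^e\in W$ and by $xu,u^2\in kv$. We may change the basis of $W$, rescale $x$, and add an element of $W$ to $x$. We claim that every $E$ can be brought to one of the following columns.
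$$\begin{array}{c|ccccccc}
&1&2&3&4&5&6&7\\ \hline
x^e&0&v&0&v&u&0&v\\
xu&0&0&0&0&v&v&v\\
u^2&0&0&v&v&0&0&0
\end{array}$$
All seven algebras exist. Column 5 is $k[x]/(x^{e+2})$. The others are the extensions of $k[x,u]/(x^e,xu,u^2)$ by $kv$ obtained by assigning values to the three minimal generators of the ideal. The three cases below are distinguished by isomorphism invariants.

\textbf{Case 1: $\m W=0$.} Since $e\geq2$, the element $x^e$ does not depend on the lift $x$. If it is zero we obtain column 1. Otherwise we take $v=x^e$ and obtain column 2.

\textbf{Case 2: $W^2\ne0$.} Here $u^2\neq0$, so after subtracting a multiple of $u$ from $x$ we have $xu=0$. Then $x^eu=0$, which forces $x^e\in kv$. The lifts $x$ with $xW=0$ differ by multiples of $v$, so the vanishing of $x^e$ is an invariant. Rescaling $u$ and $v$ gives column 3 or column 4.

\textbf{Case 3: $W^2=0$ and $\m W\neq0$.} Here we may take $v=xu$, so that $\m W=kv$. For $w\in W$ we have $(x+w)^e=x^e+ex^{e-1}w$. Hence the condition $x^e\in kv$ does not depend on the lift. If it fails, we take $u=x^e$ and $v=xu$, which is column 5.

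Suppose $x^e\in kv$. If $e=2$, adding a multiple of $u$ to $x$ makes $x^2=0$, which is column 6. If $e\ge3$, then $x^{e-1}W=0$, so $x^e$ does not depend on the lift. We obtain column 6 if $x^e=0$, and column 7 after rescaling $u$ and $v$ otherwise.

This gives seven classes for $e\geq3$ and six for $e=2$. The unipotent part of the unit group of the resulting monoid is $\exp(kx+W)$. The coefficients of $u$ and $v$ in $\exp(\xi_1x+\xi_2u+\xi_3v)$ are $\xi_2+P_2$ and $\xi_3+P_3$. After rescaling the $\xi_i$, the seven columns give the seven normal forms of Proposition \ref{prop:corank3}(c), in order. \qed

\end{document}
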